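\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title{The contact process on Poisson hyperplane tessellations:\\ extinction and survival}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dimensions in which the contact process on the cells of the isotropic Poisson hyperplane tessellation has a phase transition. In the plane, the critical infection rate is positive and finite. In every dimension $d\geq3$ it is zero, even though the number of neighbours of a cell has a super-exponential tail. The planar result follows from a bound on the frequency of rare local events along all paths in a Poisson line process. Survival in higher dimensions is caused by nested families of almost parallel hyperplanes.
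\end{abstract}

\section{Introduction}

The Poisson hyperplane tessellation is one of the classical models of stochastic geometry. It is obtained by cutting $\R^d$ along the hyperplanes of a Poisson process whose intensity is invariant under rigid motions. The pieces are convex polytopes, called cells. Joining two cells whenever they share a facet, one obtains a random graph $G_d$. Section~\ref{s:prel} contains the precise definitions.

In the contact process on a graph, an infected vertex recovers at rate one and infects each neighbour at rate $\lambda$. The critical rate $\lambda_c$ is the infimum of those $\lambda$ for which a single infection has a positive chance to persist forever. It is positive when the degrees are bounded. Otherwise the question is delicate, because a vertex of high degree keeps the infection for a long time \cite{Pe}.

M\'enard and Singh \cite{MS} proved that $\lambda_c>0$ on the cells of the Poisson--Voronoi tessellation in every dimension. That tessellation is essentially determined locally. A hyperplane, on the other hand, is unbounded, and any small piece of it determines all the rest. To our knowledge, the positivity of $\lambda_c(G_d)$ has not been decided in the literature for any $d\geq2$. The answer turns out to depend on the dimension.

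\begin{theorem}\label{t:main}
Almost surely,
\[
0<\lambda_c(G_2)<\infty\qquad\text{and}\qquad \lambda_c(G_d)=0\ \text{ for every }d\geq3 .
\]
\end{theorem}

\begin{remark}
Let us comment on this statement.
\begin{enumerate}[a)]
\item On supercritical Galton--Watson trees, $\lambda_c>0$ exactly when the degrees have an exponential moment \cite{HD,BNNS}. The typical cell of $G_d$ has $n$ neighbours with probability $n^{-2n/(d-1)}e^{O(n)}$, see \cite{BCR}. So the degree distribution gives no sign of what happens for $d\geq3$.
\item The proofs show that the number of subtrees of $G_d$ with $n$ vertices that contain a given cell grows at most exponentially if $d=2$, and has no exponential bound if $d\geq3$. See Proposition~\ref{p:trees} and Lemma~\ref{l:rev}.
\item For $d\geq3$ we also obtain that site percolation on $G_d\times\Z$ has critical probability zero, see Theorem~\ref{t:oriented}.
\end{enumerate}
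\end{remark}

The planar case rests on an estimate that does not involve the contact process. For $x\in\Z^2$ let $W_x=x+[-3/2,3/2]^2$. A \emph{local rule} assigns a set $\Bad(\omega)\subset\Z^2$ to each locally finite set of lines $\omega$. The assignment is measurable, it commutes with the translations of $\Z^2$, and whether $x\in\Bad(\omega)$ depends only on the lines that meet $W_x$. A \emph{walk of length $n$} is a sequence of $n$ sites of $\Z^2$ in which consecutive sites are equal or adjacent.

\begin{theorem}\label{t:walks}
There is an absolute constant $c_0$ with the following property. Let $X$ be the isotropic Poisson line process of intensity $u$ and let $L_0\geq\max\{c_0,u\}$ be an integer. Suppose that a local rule satisfies
\begin{equation}\label{e:robust}
\IP[0\in\Bad(X\cup Z)]\leq L_0^{-300}\quad\text{for every fixed set $Z$ of at most $700$ lines.}
\end{equation}
Then for every $n\geq L_0$, with probability at least $1-n^{-2}$, no walk of length $n$ from the origin visits more than $6L_0^{-1/8}n$ distinct sites of $\Bad(X)$.
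\end{theorem}

\begin{remark}
The numerical values are not optimized, but some tolerance to added lines is necessary. For small $u$ it is unlikely that $W_x$ meets a line, yet a walk can follow a line forever.
\end{remark}

\paragraph{Earlier work}
Ziesche \cite{Zi} studied Bernoulli percolation on general stationary tessellations. One of his criteria for a subcritical phase is an exponential bound on the number of connected sets of cells. Percolation on $G_d$ was investigated numerically in \cite{LDMMZ}. For independent weights, linear bounds on the weight of the heaviest connected set go back to \cite{CGGK}.

The result closest to Theorem~\ref{t:walks} is due to Hirsch and Jahnel \cite{HJ}. In proving a phase transition for discs centred on Poisson lines, they show that the sites near many lines do not percolate. Theorem~\ref{t:walks} bounds the proportion of such sites on every path, which is what we need here. We borrow from \cite{HJ} the device of conditioning on the lines shared by distant regions, with an induction that is uniform over prescribed lines. We also use an alternative from the work of Alves and Teixeira \cite{AT} on Poisson cylinders: either the defects lie near a line, or some of them are unaligned and can be decoupled.

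\paragraph{Outline of the proofs}
For Theorem~\ref{t:walks}, we measure the defect of a box by the number of bad sites that must be erased to make the desired bound true there. One extra line changes this quantity by at most a multiple of the side of the box. This prevents the number of prescribed lines from growing along the induction. The theorem implies that $G_2$ has exponentially many subtrees, and extinction follows by comparison with a reversible growth process.

For $d=3$, suppose that $N$ almost horizontal planes cross a thin horizontal slab. They cut each cell with many vertical facets into a column of cells of high degree. Such a column keeps the infection for a time exponential in $N$, which is enough to reach other columns. When several long-lived sets can reach each other, the logarithms of their lifetimes roughly add up. This effect underlies the cumulative merging of \cite{MS}, see also \cite{SV}.

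Regions where $N$ planes are simultaneously almost horizontal are too rare to be used directly, so we collect the planes one at a time, at very different scales. Staying near a new plane confines us to a strip for a range of scales. Between two such ranges we spread in two dimensions, which makes up for the loss.

\paragraph{Open problems}
\begin{enumerate}[a)]
\item Is the critical probability of Bernoulli site percolation on $G_3$ positive? Our construction needs the time direction.
\item Is $\lambda_c$ bounded below uniformly over all stationary line tessellations of the plane?
\end{enumerate}

\paragraph{Plan of the paper}
Section~\ref{s:prel} collects definitions. Theorem~\ref{t:walks} is proved in Section~\ref{s:walks} and applied to $G_2$ in Section~\ref{s:plane}. Section~\ref{s:long} explains how to build long-lived sets in a general graph, and Section~\ref{s:space} finds them in $G_3$.

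\paragraph{Constants}
The letter $c$ denotes a positive absolute constant that may differ between occurrences.

\section{Preliminaries}\label{s:prel}

\subsection{The Poisson hyperplane tessellation}

Let $\mu$ be the measure on hyperplanes $\{x:\langle x,n\rangle=s\}$ under which $n$ is uniform on the unit sphere and $s$ follows Lebesgue measure. Let $X$ be a Poisson process of intensity $u\mu$. The \emph{cells} are the components of the complement of the union of the hyperplanes. Two cells share a facet exactly when they are separated by a single hyperplane. By scaling, the law of $G_d$ does not depend on $u$.

We use the following standard facts, see \cite[Chapter 10]{SW}. Almost surely the hyperplanes are in general position, the cells are bounded, and $G_d$ is infinite, connected and locally finite. The process $X$ is ergodic under translations. Its trace on a subspace is again an isotropic Poisson hyperplane process.

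Following a generic segment, one sees that
\begin{equation}\label{e:diam}
\parbox{0.8\textwidth}{if an open convex set $B$ meets at most $D$ hyperplanes, then the cells meeting $B$ induce a connected subgraph of diameter at most $D$.}
\end{equation}
Let $\cY$ be a set of hyperplanes with $\theta=u\mu(\cY)\leq1/2$. Then $X\setminus\cY$ is independent of $X\cap\cY$, and it has the law of $X$ conditioned to avoid $\cY$. For integers $i\geq 1$ and functions $f\geq0$ we therefore have
\begin{equation}\label{e:poisson}
\IP[|X\cap\cY|\geq i]\leq\theta^i,\qquad \IE[f(X\setminus\cY)]\leq2\,\IE[f(X)].
\end{equation}

\subsection{The contact process}

We use the graphical construction \cite{Li}. Each vertex carries recovery marks at rate one, and each oriented edge carries infection arrows at rate $\lambda$. On a connected graph, $\lambda_c$ does not depend on the initial vertex, and it can only increase when one passes to a subgraph. Since $G_d$ contains an infinite path, $\lambda_c(G_d)<\infty$. By ergodicity, $\lambda_c(G_d)$ is almost surely constant.

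Extinction will follow from an elementary comparison in which recoveries are delayed. Related processes on trees appear in \cite{Pu,BNNS}.

\begin{lemma}\label{l:rev}
Let $o$ be a vertex of a locally finite graph. Suppose that $\sum_T|T|\lambda^{|T|}<\infty$, where $T$ runs over the finite subtrees containing $o$ and $|T|$ is the number of vertices. Then the contact process started from $o$ dies out almost surely.
\end{lemma}

\begin{proof}
Use the marks and arrows to run a process of trees rooted at $o$, started from $\{o\}$. An arrow from a vertex of the tree to a vertex outside adds the latter as a child. A recovery mark removes its vertex, provided that the vertex has no children. Until the tree becomes empty, it contains every infected vertex.

Add a transition from $\varnothing$ to $\{o\}$ at rate $\lambda$. The rates are then irreducible and reversible for the weights $\lambda^{|T|}$. So the jump chain is a random walk on a network whose total conductance is at most $\sum_T|T|\lambda^{|T|}$. This walk is positive recurrent, and it reaches $\varnothing$ after finitely many jumps.
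\end{proof}

\section{Rare events along walks}\label{s:walks}

In this section we prove Theorem~\ref{t:walks}. Inequalities that require $L_0$ to be large are ensured by the choice of $c_0$. Define
\[
L_{k+1}=L_k^{40},\qquad a_0=0,\qquad a_{k+1}=a_k+2L_k^{-1/8},
\]
so that $a_k\leq3L_0^{-1/8}$ for all $k$.

\begin{definition}
For $x\in L_k\Z^2$, the \emph{defect} $R_k(x;\omega)$ is the smallest cardinality of a set $E\subset\Z^2$ with the following property: every walk of length $L_k$ starting in $x+[0,L_k)^2$ visits at most $a_kL_k$ distinct sites of $\Bad(\omega)\setminus E$.
\end{definition}

The defect depends only on the lines that meet the disc $D_k(x)$ of centre $x$ and radius $4L_k$. At most $9L_k^2$ sites $y$ are reachable by these walks, and a given line meets $W_y$ for at most $cL_k$ of them. Hence
\begin{equation}\label{e:crude}
R_k(x;\omega)\leq9L_k^2,\qquad R_k(x;\omega\cup Z)\leq R_k(x;\omega)+cL_k|Z|.
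\end{equation}
We will propagate two bounds together: a strong one that tolerates few prescribed lines, and a weak one that tolerates more.

\begin{proposition}\label{p:ind}
For every $k\geq0$, $x\in L_k\Z^2$ and fixed set of lines $Z$,
\begin{align}
\IP[R_k(x;X\cup Z)>0]&\leq L_k^{-280}&&\text{if }|Z|\leq48,\label{e:strong}\\
\IP[R_k(x;X\cup Z)>0]&\leq L_k^{-1/4}&&\text{if }|Z|\leq700.\label{e:weak}
\end{align}
\end{proposition}

Let us first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t:walks}]
Take $k$ with $L_k\leq n<L_{k+1}$. Walks of length $n$ from the origin can reach at most $cn^2$ boxes of scale $k$. By \eqref{e:strong}, all these boxes have zero defect, except with probability $cn^2L_k^{-280}\leq cn^{-5}\leq n^{-2}$. Each such walk is covered by at most $2n/L_k$ walks of length $L_k$ starting in these boxes. It therefore visits at most $2a_kn$ bad sites.
\end{proof}

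We turn to the proposition. Assume that it holds for some $k$, and write
\[
\ell=L_k,\qquad L=L_{k+1},\qquad I=\{x\in\ell\Z^2:|x|\leq4L\}.
\]
Note that $u\leq\ell$ and $|I|\leq L^2$. By \eqref{e:crude}, \eqref{e:strong} and \eqref{e:weak}, for $|Z|\leq700$,
\begin{equation}\label{e:mean}
\IE[R_k(x;X\cup Z)]\leq9\ell^2\cdot\ell^{-280}+c\ell\cdot\ell^{-1/4}\leq c\ell^{3/4}.
\end{equation}
For a line $g$, let the \emph{strip} $S_g$ be the set of points of $I$ within distance $8\ell$ of $g$. The first lemma deals with aligned defects.

\begin{lemma}\label{l:strip}
For every fixed line $g$ and every $Z$ with $|Z|\leq700$,
\[
\IP\Big[\sum_{x\in S_g}R_k(x;X\cup Z)>\ell^{-1/6}L\Big]\leq2L^{-(701-|Z|)/2}.
\]
\end{lemma}

\begin{proof}
Put $\Lambda=L^{4/5}$. Let $\cY$ be the set of lines that meet both $D_k(x)$ and $D_k(y)$ for some $x,y\in S_g$ with $|x-y|\geq\Lambda$. Such a line makes an angle at most $c\ell/\Lambda$ with $g$. It also meets a fixed rectangle of sides $cL$ and $c\ell$ along $g$. Thus
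\[
u\mu(\cY)\leq cu\,\frac\ell\Lambda\Big(\frac{L\ell}\Lambda+\ell\Big)\leq c\ell^3L^{-3/5}\leq L^{-1/2}.
\]
By \eqref{e:poisson}, the set $Y=X\cap\cY$ satisfies $|Y|+|Z|\leq700$, except with probability $L^{-(701-|Z|)/2}$.

Condition on such a $Y$. Since $|S_g|\leq cL/\ell$, we see from \eqref{e:poisson} and \eqref{e:mean} that the sum has conditional mean at most $c\ell^{-1/4}L$. Divide $g$ into consecutive intervals of length $\Lambda$, and group the points of $S_g$ according to their projections on $g$. There are at most $cL/\Lambda$ groups, each contributing at most $c\Lambda\ell$.

No line outside $\cY$ meets discs from two different groups of even index. These groups are therefore conditionally independent, and so are those of odd index. By Hoeffding's inequality, the sum exceeds $\ell^{-1/6}L$ with conditional probability at most
\[
2\exp\{-cL^{1/5}\ell^{-7/3}\}\leq L^{-351}.\qedhere
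\]
\end{proof}

We say that $x_1,\dots,x_{300}\in I$ are \emph{spread} if their mutual distances are at least $L^{1/3}$ and no line meets three of the discs $D_k(x_i)$.

\begin{lemma}\label{l:spread}
The probability that there exist spread points $x_1,\dots,x_{300}$ with $R_k(x_i;X)>0$ for all $i$ is at most $2L^{-300}$.
\end{lemma}

\begin{proof}
Fix spread points, and let $\cY$ be the set of lines that meet two of their discs. Then $u\mu(\cY)\leq cu\ell^2L^{-1/3}\leq L^{-1/4}$. So $Y=X\cap\cY$ has at most $3600$ elements, except with probability $L^{-900}$.

Condition on such a $Y$. Each of its lines meets only two discs, so at least $150$ discs meet at most $48$ lines of $Y$. The variables $R_k(x_i;X)$ are conditionally independent. By \eqref{e:poisson} and \eqref{e:strong}, they are all positive with conditional probability at most $(2\ell^{-280})^{150}\leq L^{-900}$. It remains to sum over at most $L^{600}$ choices of the points.
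\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ind}]
For $k=0$, both probabilities are at most $9L_0^2\cdot L_0^{-300}$ by \eqref{e:robust}. For the induction step we may take $x=0$. Set
\[
T(\omega)=\sum_{x\in I}R_k(x;\omega),\qquad t=\ell^{-1/8}L.
\]
A walk of length $L$ from $[0,L)^2$ splits into $L/\ell$ walks of length $\ell$, which start in boxes indexed by $I$. So it visits at most $a_kL+T(\omega)$ bad sites, and
\begin{equation}\label{e:T}
T(\omega)\leq2t\quad\text{implies}\quad R_{k+1}(0;\omega)=0.
\end{equation}

Let $|Z|\leq48$. Apply Lemma~\ref{l:strip} to the lines of $Z$ and to all lines through two points of $I$. Except with probability $L^{-300}$, each of the corresponding strips has total defect at most $\ell^{-1/6}L$. Suppose that this holds and that $T(X\cup Z)>t$. Consider the probability measure on $I$ proportional to $R_k(\,\cdot\,;X\cup Z)$. It gives mass at most $\ell^{-1/24}$ to each of these strips. By \eqref{e:crude}, it gives mass at most $cL^{2/3}/t\leq\ell^{-1/24}$ to each disc of radius $L^{1/3}$.

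Sample $300$ independent points from this measure. If a line meets three of the discs $D_k(x_i)$, choose a point of the line in each. One of these three points lies between the others, so the centre of its disc belongs to the strip through the other two centres. A union bound now shows that, with probability at least $1-c\ell^{-1/24}>0$, the sampled points are spread and their discs meet no line of $Z$. In particular, the event of Lemma~\ref{l:spread} occurs. We conclude that
\begin{equation}\label{e:Tbound}
\IP[T(X\cup Z)>t]\leq3L^{-300}.
\end{equation}
Together with \eqref{e:T}, this gives \eqref{e:strong} for $k+1$.

Now let $|Z|\leq700$. Adding $Z$ only changes the defects indexed by its strips, so
\[
T(X\cup Z)\leq T(X)+\sum_{g\in Z}\sum_{x\in S_g}R_k(x;X\cup Z).
\]
Use \eqref{e:Tbound} with no prescribed lines, and Lemma~\ref{l:strip}. The right side is then at most $t+700\,\ell^{-1/6}L\leq2t$, except with probability $3L^{-300}+1400L^{-1/2}\leq L^{-1/4}$. This proves \eqref{e:weak} for $k+1$.
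\end{proof}

\section{Extinction in the plane}\label{s:plane}

Let $o$ be the cell containing the origin. By Lemma~\ref{l:rev}, the planar part of Theorem~\ref{t:main} is a consequence of the next statement.

\begin{proposition}\label{p:trees}
There is a deterministic $C$ such that almost surely, for all large $n$, every connected set $A\ni o$ of $n$ cells of $G_2$ satisfies $\sum_{v\in A}\deg v\leq Cn$. In particular, for large $n$ there are at most $2^{Cn+1}$ subtrees with $n$ vertices containing $o$.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{t:walks} twice: first to control large cells, and then to control regions with many lines.

Let $Q_x=x+[-1/2,1/2]^2$. Call $x$ \emph{enclosed} if four lines bound a convex quadrilateral that lies in $W_x$ and contains $Q_x$ in its interior. The sites that are not enclosed define a local rule. Adding lines keeps a site enclosed, and the origin fails to be enclosed with probability at most $4e^{-cu}$. We are free to choose $u$. Fix an integer $u\geq c_0$ with $4e^{-cu}\leq u^{-300}$ and $6u^{-1/8}\leq1/4$, and take $L_0=u$. By the Borel--Cantelli lemma, almost surely for all large $m$,
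\begin{equation}\label{e:enclosed}
\text{a walk of length $m$ from $0$ visits at most $m/4$ sites that are not enclosed.}
\end{equation}

Next let $N_x$ be the number of lines that meet $W_x$. This is a Poisson variable, so there is $K_0$ such that $2^{K_0}\geq u$ and
\[
\IP[N_0+700\geq K]\leq2^{-300K}\quad\text{for all }K\geq K_0.
\]
For each integer $K\in[K_0,\log_2m]$, apply Theorem~\ref{t:walks} to the rule $\{x:N_x\geq K\}$, with $L_0=2^K$. Moreover, the probability that $N_x>\log_2m$ for some $|x|\leq m$ is summable in $m$. Hence almost surely, for all large $m$, the range $U$ of any walk of length $m$ from $0$ satisfies
\begin{equation}\label{e:squares}
\sum_{x\in U}N_x^2\leq K_0^2m+\sum_{K>K_0}(2K-1)\cdot6\cdot2^{-K/8}m=:C'm.
\end{equation}

Given $A$, let $U$ be the set of $x$ for which $Q_x$ meets the closure of a cell of $A$. It is finite, connected and contains $0$, so it is the range of a walk of length $2|U|$ from $0$. If $|U|$ exceeds a random constant, then at least half of its sites are enclosed, by \eqref{e:enclosed}. For each enclosed $x\in U$, some cell of $A$ lies in $W_x$. A cell lies in at most nine of the squares $W_x$. Therefore $|U|\leq18n$ for all large $n$, and $U$ is the range of a walk of length $36n$.

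The degree of a cell is the number of its corners, and each crossing of two lines is a corner of four cells. By \eqref{e:squares},
\[
\sum_{v\in A}\deg v\leq4\sum_{x\in U}\binom{N_x}2\leq72\,C'n.
\]

Finally, fix an order on the neighbours of each cell and explore a subtree breadth first from $o$. For each of its vertices and each neighbour of that vertex, record whether the neighbour is a child. The resulting binary word determines the subtree and has length at most $Cn$.
\end{proof}

\section{Long-lived sets}\label{s:long}

For survival it is convenient to work in discrete time. Given a locally finite graph and $p\in(0,1)$, declare each vertex and each oriented edge \emph{open at time} $t=0,1,\dots$ with probability $p$, all independently. An \emph{open path} on $[t_0,t_1]$ is a sequence of vertices $v_{t_0},\dots,v_{t_1}$ such that, for $t_0\leq t<t_1$:
\begin{itemize}
\item both $v_t$ and $v_{t+1}$ are open at time $t$;
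\item either $v_t=v_{t+1}$, or $(v_t,v_{t+1})$ is an edge that is open at time $t$.
\end{itemize}
The goal of this section and the next is the following result.

\begin{theorem}\label{t:oriented}
For every $d\geq3$ and $p\in(0,1)$, almost surely $G_d$ has an open path on $[0,\infty)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main} for $d\geq3$]
Call a vertex open at time $t$ if it has no recovery mark in $[t,t+1]$. Call an oriented edge open if it has an arrow in that interval. These events are independent and have probability at least $p=\min\{e^{-1},1-e^{-\lambda}\}$. An infinite open path carries the infection from its first vertex forever. Thus $\lambda_c(G_d)\leq\lambda$ for every $\lambda>0$.
\end{proof}

From now on $p$ is fixed. We use sprinkling. Take independent configurations $\eta'$ and $\eta''$ of parameter $p/4$, and $\eta_k$ of parameter $p_k=2^{-k-2}p$ for $k\geq0$. Their union is dominated by a configuration of parameter $p$. A path is \emph{$k$-open} if it is open in the union of $\eta',\eta_0,\dots,\eta_k$.

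\begin{definition}
A set $S$ of vertices of a fixed graph is \emph{$(k,s)$-strong} if, for every integer $T\geq1$,
\[
\IP[\text{there is no $k$-open path in $S$ on }[0,T]]\leq Te^{-s}.
\]
\end{definition}

Let $(v_t)$ and $(v'_t)$ be two sequences in a connected subgraph $S$ of diameter at most $D$, indexed by a time interval of length $\tau$. A \emph{link} is an open path in $S$ from $v_t$ at time $t$ to $v'_{t+D}$ at time $t+D$, for some $[t,t+D]$ in that interval. A prescribed path of $D$ steps requires at most $3D$ variables to be open. So in a configuration of parameter $q$ that is independent of the two sequences,
\begin{equation}\label{e:link}
\IP[\text{there is no link}]\leq\exp\{-\lfloor\tau/D\rfloor q^{3D}\}.
\end{equation}

\begin{lemma}\label{l:merge}
Let $S$ be a connected subgraph of diameter at most $D$ that contains $m$ disjoint $(k,s)$-strong sets, where $s\geq10$. Put $\tau=\lfloor e^{s/4}\rfloor$ and suppose that
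\begin{equation}\label{e:reach}
\lfloor\tau/D\rfloor\,p_{k+1}^{3D}\geq ms.
\end{equation}
Then $S$ is $(k+1,ms/2)$-strong.
\end{lemma}

\begin{proof}
Disjoint sets use independent variables. Thus, for each $0\leq n<T$, there is a $k$-open path in $S$ on $[n\tau,(n+2)\tau]$, except with probability $(2\tau e^{-s})^m\leq e^{-2ms/3}$. Choose these paths without looking at $\eta_{k+1}$.

By \eqref{e:link}, the configuration $\eta_{k+1}$ links the $n$-th path to the next one during $[(n+1)\tau,(n+2)\tau]$, except with probability $e^{-ms}$. The concatenation covers $[0,T]$. The total probability of failure is at most $2Te^{-2ms/3}\leq Te^{-ms/2}$.
\end{proof}

To start the construction we use \emph{$(K,N)$-combs}. Such a comb consists of a path $v_1,\dots,v_N$ together with $K$ further neighbours of each $v_i$, called its \emph{teeth}. All $N(K+1)$ vertices are required to be distinct.

\begin{lemma}\label{l:comb}
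For every $A>0$ there is $K=K(p,A)$ such that, for all $N\geq1$, every $(K,N)$-comb is $(0,AN)$-strong.
\end{lemma}

\begin{proof}
We use a block construction and the usual contour argument for oriented percolation \cite{Du}. Fix an integer $\tau$. For $1\leq i\leq N$ and $n\geq0$, let $y(i,n)$ be the first tooth of $v_i$ that is open in $\eta'$ throughout $[n\tau,(n+2)\tau]$. If there is none, let it be the first tooth of $v_i$, and call the site $(i,n)$ \emph{closed}.

Also call $(i,n)$ closed if, for some $i'\in[1,N]$ with $|i'-i|\leq1$, the configuration $\eta_0$ has no link from $y(i,n)$ to $y(i',n+1)$ during $[(n+1)\tau,(n+2)\tau]$. Here we take $D=3$ and use only $v_i$, $v_{i'}$ and their teeth. A site is closed with probability at most
\[
\delta=\big(1-(p/4)^{2\tau+1}\big)^K+3\exp\{-\lfloor\tau/3\rfloor p_0^9\}.
\]
This can be made arbitrarily small by choosing first $\tau$ and then $K$. Sites in the same coset of $4\Z^2$ are independent.

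Let $V$ be the set of sites reachable from row $0$ by steps $(i,n)\to(i',n+1)$ with $|i'-i|\leq1$, using no closed site. Add to $V$ an extra row $-1$. If $V$ meets row $T-1$, then the comb has a $0$-open path on $[0,T]$.

Otherwise, draw the sites as unit squares. The boundary of $V$ then contains a self-avoiding path from the left side of the strip to its right side, which starts with a horizontal edge and has $V$ on its right. It has $m\geq N$ edges, and there are at most $T3^m$ possible paths of length $m$.

Let $r$ be the number of its rightward edges, and $r'$ the number of its pairs of consecutive vertical edges. There are at most $2r$ horizontal edges, and each vertical run follows one of them, so $m\leq4r+r'$. The site above a rightward edge is closed. So is the upper of the two sites outside $V$ along a pair of consecutive vertical edges. Each site is counted at most three times. The path thus determines at least $m/12$ closed sites, of which at least $m/192$ lie in one coset of $4\Z^2$. For small $\delta$, the probability of failure is at most
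\[
T\sum_{m\geq N}3^m\delta^{m/192}\leq Te^{-AN}.\qedhere
\]
\end{proof}

\section{Renormalization in a slab}\label{s:space}

The cell graph of a three-dimensional section of the tessellation is a subgraph of $G_d$, and it has the law of $G_3$. So it suffices to prove Theorem~\ref{t:oriented} for $d=3$ and $u=1$.

Write points of $\R^3$ as $(x,z)\in\R^2\times\R$. A non-vertical plane is a graph $z=\langle a,x\rangle+b$, and we call $|a|$ its \emph{slope}. In the coordinates $(a,b)$, the measure $\mu$ has density $c(1+|a|^2)^{-2}$.

\subsection{Scales and good cylinders}

Put $A=48\log(8/p)$ and take $K=K(p,A)$ from Lemma~\ref{l:comb}. We will choose, in this order, a large integer $r_0$, a small $w\in(0,1)$ and a large integer $\kappa$. Define
\[
N=r_0^2,\qquad r_{k+1}=r_k^{1.01},\qquad b_k=r_{k+1}/r_k,\qquad \kappa_i=\kappa+210i\quad(1\leq i\leq N).
\]
Call $k$ \emph{linear} if $\kappa_i\leq k<\kappa_i+140$ for some $i$, and \emph{planar} otherwise. Let $e_k=1$ in the first case and $e_k=2$ in the second. Set
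\[
\nu_k=\lfloor b_k/10\rfloor^{e_k},\quad m_k=\lceil2^{-k-5}\nu_k\rceil,\quad D_k=N+\lfloor r_k^{1.01}\rfloor,\quad s_0=AN,\quad s_{k+1}=m_ks_k/2.
\]
For $x\in\R^2$, consider the flat cylinder
\[
B_k(x)=\{y\in\R^2:|y-x|<r_k\}\times(-w,w).
\]

\begin{definition}
The cylinder $B_0(x)$ is \emph{good} if the cells that meet it contain a $(K,N)$-comb. The cylinder $B_{k+1}(x)$ is \emph{good} if
\begin{enumerate}[(i)]
\item it meets at most $D_{k+1}$ planes of $X$;
\item it contains $m_k$ good cylinders of level $k$, any two of which are separated by a plane of $X$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:strong}
Let $r_0$ be large, and let $w$ and $\kappa$ be arbitrary. Then \eqref{e:reach} holds for every $k$ with $(s,m,D)=(s_k,m_k,D_{k+1})$. Moreover, the cells that meet a good cylinder of level $k$ form a $(k,s_k)$-strong set.
\end{lemma}

\begin{proof}
Take $r_0$ so large that $b_k^{0.01}\geq400\cdot2^{k+6}$ for all $k$. Then $s_{k+1}/s_k\geq b_k^{e_k-0.01}$.

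We claim that the product of the $b_j$ over planar $j<k$ is at least $(r_k/r_0)^{0.08}$. This is clear if every $j<k$ is planar. Otherwise $k>210$, and at least $70$ of the indices in $[k-210,k)$ are planar. The logarithm of the product is then at least
\[
70\cdot0.01\cdot1.01^{-210}\log r_k\geq0.08\log r_k.
\]

It follows that $s_k\geq AN(r_k/r_0)^{1.07}$, whereas $D_{k+1}\leq2N(r_k/r_0)^{1.03}$. Hence $s_k/D_{k+1}\geq2^{k-1}A$. Since $\log(1/p_{k+1})\leq2^k\log(8/p)$, we obtain $p_{k+1}^{3D_{k+1}}\geq e^{-s_k/8}$. Also $m_k\leq D_{k+1}\leq s_k$. The left side of \eqref{e:reach} is therefore at least $e^{s_k/8}/(4s_k)$, which exceeds $s_k^2\geq m_ks_k$ when $r_0$ is large.

No cell meets two cylinders that are separated by a plane. So the last assertion follows by induction from Lemmas~\ref{l:comb} and~\ref{l:merge}, together with \eqref{e:diam}.
\end{proof}

Let $k_*=\kappa_N+140$. The geometric part of the proof is contained in the following statement.

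\begin{proposition}\label{p:chain}
The parameters $r_0,w,\kappa$ can be chosen so that Lemma~\ref{l:strong} applies and the following holds. For every $n>k_*$, with probability at least $3/4$, there is an increasing sequence of good cylinders of levels $k_*,\dots,n$ that begins with $B_{k_*}(0)$.
\end{proposition}

We finish the proof of survival before proving it.

\begin{proof}[Proof of Theorem~\ref{t:oriented}]
Fix a realization of $X$ with such a sequence. Let $S_k$ be the set of cells that meet its cylinder of level $k$. Put $\tau_k=\lfloor e^{s_k/4}\rfloor$, and note that $2\tau_k\leq\tau_{k+1}$.

For each $k_*\leq k\leq n$, choose a $k$-open path in $S_k$ on $[0,2\tau_k]$. For $k<n$, use $\eta''$ to link this path to the next one, inside $S_{k+1}$ and during $[\tau_k,2\tau_k]$. By Lemma~\ref{l:strong} and \eqref{e:link}, the probability that some path or link is missing is at most
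\[
\sum_{k\geq0}\big(2e^{-3s_k/4}+e^{-s_k}\big)\leq1/2.
\]
So with probability at least $3/8$, some cell meeting $B_{k_*}(0)$ starts an open path on $[0,\tau_n]$. There are finitely many such cells, and the graph is locally finite. Letting $n\to\infty$, we obtain an infinite open path with positive probability. The tessellation with its independent marks is ergodic, so this probability is one.
\end{proof}

\subsection{A random branch}

It remains to prove Proposition~\ref{p:chain}. We construct random nested cylinders $B_n(x_n)\supset\dots\supset B_0(x_0)$, picking up one almost horizontal plane in each run of linear indices. We then show that all these cylinders are likely to be good.

For $1\leq i\leq N$ set
\[
h_i=\frac{(i-1/2)w}N,\qquad\sigma_i=\frac w{4Nr_{\kappa_i}}.
\]
For a plane $z=\langle a,y\rangle+b$ with $a\neq0$, its \emph{$i$-th level line} is $\{y\in\R^2:\langle a,y\rangle+b=h_i\}$. Let $\mathcal H_i(x)$ be the set of planes with slope in $(\sigma_i/2,\sigma_i]$ whose $i$-th level line passes within distance $r_{\kappa_i+140}/2$ of $x$. Since $1.01^{140}>4$,
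\begin{equation}\label{e:many}
\mu(\mathcal H_i(x))\geq c\sigma_i^3r_{\kappa_i+140}\geq c(w/N)^3r_\kappa.
\end{equation}
The ranges of slopes are disjoint for different $i$.

Give the planes of $X$ independent uniform labels in $[0,1]$, and start from $x_n=0$. Given $x_{k+1}$, we define $\nu_k$ \emph{children} as follows. We then let $x_k$ be one of them, chosen uniformly with fresh randomness.
\begin{itemize}
\item If $k$ is planar, the children are the points $x_{k+1}+4r_k(j,j')$ with $1\leq j,j'\leq\lfloor b_k/10\rfloor$.
\item Suppose that $\kappa_i\leq k<\kappa_i+140$. Let $H_i$ be the plane with the smallest label in $X\cap\mathcal H_i(x_{\kappa_i+140})$. If there is none, the construction fails. Let $x'$ be the projection of $x_{k+1}$ on the $i$-th level line of $H_i$, and let $e$ be a unit vector along that line, chosen by a fixed rule. The children are the points $x'+4r_kje$ with $1\leq j\leq\lfloor b_k/10\rfloor$.
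\end{itemize}
In both cases the children are at least $4r_k$ apart, and their cylinders of level $k$ lie in $B_{k+1}(x_{k+1})$. The point $x_{\kappa_i}$ belongs to the $i$-th level line of $H_i$. Therefore
\begin{equation}\label{e:height}
\text{over the base of $B_0(x_0)$, the height of $H_i$ is within $w/(4N)$ of $h_i$.}
\end{equation}

Let us describe the law of the other planes. The point $x_{\kappa_i+140}$ depends only on the fresh randomness and on the planes in the slope ranges of index larger than $i$. Selecting $H_i$ reveals only this labelled plane and the absence of smaller labels in $\mathcal H_i(x_{\kappa_i+140})$. Condition on the success of the construction, on the points $x_k$ and on the labelled planes $H_i$. Then $X^-=X\setminus\{H_1,\dots,H_N\}$ is a Poisson process whose intensity is at most $\mu$, and equals $\mu$ on slopes larger than $\sigma_1$. By adding independent planes, we obtain a process $\tilde X$ such that
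\begin{equation}\label{e:tilde}
\parbox{0.8\textwidth}{$\tilde X$ is conditionally Poisson with intensity $\mu$, it contains $X^-$, and the planes of $\tilde X\setminus X^-$ have slope at most $\sigma_1$.}
\end{equation}

We now introduce events for $\tilde X$. Let $E_0$ be the event that the base of $B_0(x_0)$ contains points $y_0,\dots,y_K$ with the following properties:
\begin{enumerate}[(i)]
\item no segment $\{y_j\}\times[-w,w]$ meets a plane of $\tilde X$;
\item for $j\geq1$, exactly one plane $P_j\in\tilde X$ separates $(y_j,0)$ from $(y_0,0)$, and these $K$ planes are distinct.
\end{enumerate}
For $k\geq0$, let $E_{k+1}$ be the event that $B_{k+1}(x_{k+1})$ meets at most $r_{k+1}^{1.01}$ planes of $\tilde X$, and that the cylinders of any two children of $x_{k+1}$ are separated by a plane of $\tilde X$ of slope at least one.

\begin{lemma}\label{l:events}
One can choose $r_0$ arbitrarily large, and then $w$ and $\kappa$, so that for every $n>k_*$ the following has probability at least $13/16$: the construction succeeds and $E_0,\dots,E_n$ all occur.
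\end{lemma}

\begin{proof}
We work under the conditioning of \eqref{e:tilde}, which fixes the positions of all the cylinders involved. The planes meeting $B_{k+1}(x_{k+1})$ have measure at most $cr_{k+1}$. The cylinders of two children lie in balls of radius $\sqrt2\,r_k$ whose centres are at least $4r_k$ apart in a horizontal direction. So the planes of slope at least one that separate them have measure at least $cr_k$. By Markov's inequality and a union bound, $E_{k+1}$ fails with probability at most
\[
cr_{k+1}^{-0.01}+b_k^4e^{-cr_k}.
\]
For large $r_0$ these bounds sum to at most $1/16$, uniformly in $w$ and $\kappa$.

The trace of $\tilde X$ on $\{z=0\}$ is an isotropic Poisson line process. It has a cell with at least $K$ sides with positive probability: ask for one line near each side of a regular polygon, and no other line nearby. By ergodicity such a cell exists almost surely. For large $r_0$, the base of $B_0(x_0)$ contains the closure of one with probability at least $31/32$. Take $y_0$ in this cell, and $y_1,\dots,y_K$ just across $K$ of its sides. Then (ii) holds, and (i) holds for all sufficiently small $w$. We can thus fix $w$ so that $E_0$ fails with probability at most $1/16$.

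Finally, by \eqref{e:many}, the construction fails with probability at most $N\exp\{-c(w/N)^3r_\kappa\}$. This is at most $1/16$ for large $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:chain}]
Suppose that the event of Lemma~\ref{l:events} occurs. We first check that $B_0(x_0)$ is good. Each $P_j$ meets $\{z=0\}$ within distance $2r_0$ of $y_0$ and avoids $\{y_0\}\times[-w,w]$. So its slope exceeds $w/(2r_0)>\sigma_1$, and $P_j\in X$ by \eqref{e:tilde}. Consider the points
\[
(y_j,\,iw/N),\qquad0\leq j\leq K,\quad0\leq i\leq N-1.
\]
By (i), (ii) and \eqref{e:height}, they lie in distinct cells of $X$. The only plane separating $(y_0,(i-1)w/N)$ from $(y_0,iw/N)$ is $H_i$. The only plane separating $(y_0,iw/N)$ from $(y_j,iw/N)$ is $P_j$. These cells therefore form a $(K,N)$-comb.

By $E_{k+1}$ and \eqref{e:tilde}, the cylinder $B_{k+1}(x_{k+1})$ meets at most $D_{k+1}$ planes of $X$, and the cylinders of its children are pairwise separated by planes of $X$. If some cylinder on the branch is not good, consider the lowest one. We find that for some $k$ the event
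\[
F_k=\{\text{$B_k(x_k)$ is good, but fewer than $m_k$ children of $x_{k+1}$ have good cylinders}\}
\]
occurs.

Given the labelled process $X$ and the points $x_n,\dots,x_{k+1}$, the point $x_k$ is uniform among $\nu_k$ children. Hence $\IP[F_k]\leq(m_k-1)/\nu_k\leq2^{-k-5}$, and these bounds sum to $1/16$. Thus the whole branch is good with probability at least $3/4$.

All indices $k\geq k_*$ are planar, so $x_{k_*}$ is independent of $X$. Translating $X$ by $(-x_{k_*},0)$ therefore preserves its law, and the proposition follows.
\end{proof}

\end{document}
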